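\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
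\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\LL}{\mathbf{L}\Lambda}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\begin{document}

\title{Sharp Criteria for Cofiniteness over Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian category; cofinite module; cohomological dimension; completion; local cohomology module; stable under specialization set.}

\begin{abstract}
Let $\cZ$ be a stable under specialization set of prime ideals of a commutative noetherian ring $R$. We prove that the $\cZ$-cofinite modules form an abelian category if $\cd(\cZ,R)\leq 1$, with no semilocal hypothesis, and also if $\dim(R)\leq 3$. Both bounds are optimal. For an ideal of an arbitrary noetherian ring, we show that cofiniteness of the local cohomology of all finitely generated modules is a local property, and that it forces the category of cofinite modules to be abelian. The converse fails. In the presence of a dualizing complex, we determine exactly for which ideals this category is abelian and, when $R$ is also excellent, exactly for which sets $\cZ$ all finitely generated modules have $\cZ$-cofinite local cohomology.
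\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All rings in this paper are commutative and noetherian. We fix a ring $R$, with module category $\cM(R)$, and a stable under specialization subset $\cZ$ of $\Spec(R)$. We write $F(\cZ)$ for the set of ideals $\fa$ with $\V(\fa)\subseteq\cZ$.

Following Divaani-Aazar, Faridian and Tousi \cite{DFT1}, an $R$-module or $R$-complex $X$ is \emph{$\cZ$-cofinite} if $\Supp_R(X)\subseteq\cZ$ and $\Ext^i_R(R/\fa,X)$ is finitely generated for all $\fa\in F(\cZ)$ and all $i$. For modules and $\cZ=\V(\fa)$, this is the $\fa$-cofiniteness of Hartshorne \cite{Ha}, to whom the following questions go back.

\begin{question}\label{Q1}
When is $H^i_{\cZ}(M)$ a $\cZ$-cofinite module for all finitely generated $M$ and all $i$?
\end{question}

\begin{question}\label{Q2}
When do the $\cZ$-cofinite modules form an abelian subcategory $\cM(R,\cZ)_{cof}$ of $\cM(R)$?
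\end{question}

Hartshorne showed that both properties fail for the ideal $(u,v)$ of $k[x,y][[u,v]]$. In that example, $\cd(\cZ,R)=\dim(\cZ)=2$ and $\dim(R)=4$. On the positive side, one has the following result.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{DFT1}}]\label{known}
Both properties hold if $R$ is semilocal and $\cd(\cZ,R)\leq1$, if $\dim(\cZ)\leq1$, or if $\dim(R)\leq2$.
\end{theorem}

At the end of \cite[Section 3]{DFT1} it is asked whether the word ``semilocal'' can be deleted. For $\cZ=\V(\fa)$ it can, by \cite[Theorem 2.2]{DFT2}. The strongest results for ideals known to us are due to Bahmanpour. He gave sufficient conditions in terms of the minimal primes of $R$ in \cite{Ba1}, and settled Question \ref{Q1} for complete local rings in \cite{Ba2} and for local rings in \cite{Ba3}. In \cite{Ba3} he also proved that the property in Question \ref{Q1} holds if and only if $H^i_{\fa}(R)$ is $\fa$-cofinite of dimension at most one for all $i\geq2$, and that over a \emph{semilocal} ring it implies the property in Question \ref{Q2}. He asked whether the converse implication holds. Takahashi and Wakasugi \cite{TW} proved that converse under additional hypotheses.

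To state our results, let $\cZ_S$ denote the inverse image of $\cZ$ in $\Spec(S)$ for an $R$-algebra $S$, and let $\Ht(\cZ_S)$ be the least height of a prime in $\cZ_S$.

\begin{definition}\label{def}
The pair $(R,\cZ)$ is \emph{tame} if, for every maximal ideal $\fm\in\cZ$ and every minimal prime $\fq$ of $C=\widehat{R_{\fm}}$,
\begin{equation}\label{dich}
\cd(\cZ,C/\fq)\leq1\quad\text{or}\quad\dim(\cZ_{C/\fq})\leq1.
\end{equation}
A prime $\fq$ of an $R$-algebra $S$ is \emph{pure} if $\cd(\cZ,S/\fq)=\Ht(\cZ_{S/\fq})$. It is an \emph{obstruction} if
$$\cd(\cZ,S/\fq)=\Ht(\cZ_{S/\fq})\geq2\quad\text{and}\quad\dim(\cZ_{S/\fq})\geq2.$$
\end{definition}

Each of the conditions $\cd(\cZ,R)\leq1$, $\dim(\cZ)\leq1$ and $\dim(R)\leq2$ implies tameness. Thus our first result contains Theorem \ref{known} and answers the question of \cite{DFT1}.

\begin{theorem}\label{A}
The pair $(R,\cZ)$ is tame if and only if $H^i_{\cZ}(R)$ is $\cZ$-cofinite for all $i$ and has dimension at most one for $i\geq2$. In this case, the following assertions hold:
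\begin{enumerate}
\item[(i)] A module $M$ with $\Supp_R(M)\subseteq\cZ$ is $\cZ$-cofinite as soon as $\Hom_R(R/\fa,M)$ and $\Ext^1_R(R/\fa,M)$ are finitely generated for all $\fa\in F(\cZ)$.
\item[(ii)] A left-bounded complex is $\cZ$-cofinite if and only if all its cohomology modules are.
\item[(iii)] $H^i_{\cZ}(X)$ is $\cZ$-cofinite for every left-bounded complex $X$ with finitely generated cohomology and every $i$.
\item[(iv)] $\cM(R,\cZ)_{cof}$ is an abelian subcategory of $\cM(R)$.
\end{enumerate}
\end{theorem}

For ideals, this settles Question \ref{Q1} over every noetherian ring, and removes the semilocal hypothesis from Bahmanpour's theorem. The equivalence of (b) and (c) below is his result for local rings.

\begin{theorem}\label{B}
For an ideal $\fa$ of $R$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $H^i_{\fa}(M)$ is $\fa$-cofinite for all finitely generated $M$ and all $i$.
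\item[(b)] Assertion \textup{(a)} holds for the ideal $\fa R_{\fm}$ of $R_{\fm}$, for every maximal ideal $\fm$.
\item[(c)] $(R,\V(\fa))$ is tame.
\item[(d)] Every left-bounded $\fa$-cofinite complex has $\fa$-cofinite cohomology modules.
\end{enumerate}
They imply that $\cM(R,\V(\fa))_{cof}$ is abelian.
\end{theorem}

Question \ref{Q2} turns out to have a different answer.

\begin{theorem}\label{C}
\begin{enumerate}
\item[(i)] If $\dim(R)\leq3$, then $\cM(R,\cZ)_{cof}$ is abelian for every $\cZ$.
\item[(ii)] Let $\cZ=\V(\fa)$. If no prime of the $\fa$-adic completion $\widehat{R}^{\fa}$ is an obstruction, then $\cM(R,\cZ)_{cof}$ is abelian. The converse holds if $\widehat{R}^{\fa}$ has a dualizing complex, for instance if $R$ has one.
\end{enumerate}
\end{theorem}

By Hartshorne's example, the bound in (i) is optimal. Part (i) also gives a negative answer to Bahmanpour's question; see Example \ref{ex1}. Our last result answers Question \ref{Q1} for all sets $\cZ$ over a class of rings that includes complete local rings and rings essentially of finite type over a field or over $\mathbb{Z}$.

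\begin{theorem}\label{D}
If $R$ is excellent and has a dualizing complex, then the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $H^i_{\cZ}(M)$ is $\cZ$-cofinite for all finitely generated $M$ and all $i$.
\item[(b)] $H^i_{\cZ}(X)$ is $\cZ$-cofinite for all left-bounded $X$ with finitely generated cohomology and all $i$.
\item[(c)] For every maximal ideal $\fm\in\cZ$ and every prime $\fp\subseteq\fm$, all minimal primes of $\fp\widehat{R_{\fm}}$ are pure.
\end{enumerate}
\end{theorem}

Example \ref{ex2} shows that, for sets that are not closed, these conditions imply neither tameness nor abelianness.

\section{Preliminaries}

Complexes are indexed cohomologically, and $X$ is left-bounded if $H^i(X)=0$ for $i\ll0$. We write $\cD^b_f(R)$ for the derived category of complexes with bounded and finitely generated cohomology, and $K(\fa)$ for the Koszul complex on a set of generators of $\fa$. We set $\dim(\cZ)=\sup\{\dim(R/\fp)\mid\fp\in\cZ\}$ and $\cd(\cZ,X)=\sup\{i\mid H^i_{\cZ}(X)\neq0\}$. The dimension of a module is that of its support.

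A complex $X$ is \emph{$\fa$-Ext-finite} if all the modules $\Ext^i_R(R/\fa,X)$ are finitely generated. Let $\cE(R)$ be the class of modules $M$ with $\Supp_R(M)\subseteq\cZ$ such that $\Ext^i_R(R/\fa,M)$ is finitely generated for $i=0,1$ and all $\fa\in F(\cZ)$. Over an $R$-algebra $S$, the words ``cofinite'' and ``tame'' and the symbol $\cE(S)$ refer to $\cZ_S$.

The following standard facts will be used freely.

\begin{remark}\label{facts}
\begin{enumerate}
\item[(i)] For a module $M$, one has $H^i_{\cZ}(M)\cong\varinjlim_{\fa\in F(\cZ)}\Ext^i_R(R/\fa,M)$. For a complex $X$, one has $\RG_{\cZ}(X)\simeq\RG_{\cZ}(R)\Lt_RX$, and $\RHom_R(R/\fa,\RG_{\cZ}(X))\simeq\RHom_R(R/\fa,X)$ for $\fa\in F(\cZ)$. So $\RG_{\cZ}(X)$ is cofinite if $X$ is left-bounded with finitely generated cohomology. Every ideal in $F(\cZ_S)$ contains $\fa S$ for some $\fa\in F(\cZ)$, whence $H^i_{\cZ_S}=H^i_{\cZ}$ on $S$-complexes.

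\item[(ii)] One has $\cd(\cZ,L)\leq\cd(\cZ,R)$ for every $R$-module $L$: localize, and use descending induction on the degree. By a prime filtration, $\cd(\cZ,R)$ is therefore the maximum of $\cd(\cZ,R/\fq)$ over the minimal primes $\fq$. By Grothendieck's nonvanishing theorem, every minimal element of $\cZ$ has height at most $\cd(\cZ,R)$.

\item[(iii)] If $\Ext^i_R(R/\fa,M)$ is finitely generated for $i\leq t$, then so is $\Ext^i_R(N,M)$ for $i\leq t$ and every finitely generated $N$ supported in $\V(\fa)$. Hence flat base change preserves cofinite modules and the class $\cE$. Cofiniteness also descends along faithfully flat maps.

\item[(iv)] Let $\LL^{\fa}$ denote derived completion. A bounded complex $X$ is $\fa$-Ext-finite if and only if $K(\fa)\otimes_RX\in\cD^b_f(R)$, if and only if $\LL^{\fa}(X)\in\cD^b_f(\widehat{R}^{\fa})$; see \cite[Section 7]{WW} and \cite[Lemma 2.1]{DFT2}. In particular, an $R/\fb$-module is cofinite over $R/\fb$ if and only if it is cofinite over $R$.

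\item[(v)] By (ii), condition \eqref{dich} passes from $\fq$ to any larger prime, so quotients of tame rings are tame. If every minimal prime $\fq$ of $R$ itself satisfies $\cd(\cZ,R/\fq)\leq1$ or $\dim(\cZ_{R/\fq})\leq1$, then $R$ is tame. This applies when $\cd(\cZ,R)\leq1$, when $\dim(\cZ)\leq1$, and when $\dim(R)\leq2$.
\end{enumerate}
\end{remark}

\begin{lemma}[{\cite[Lemma 2.6]{AB}, \cite[Lemma 3.6]{DFT1}}]\label{dim1}
Every module in $\cE(R)$ of dimension at most one is cofinite.
\end{lemma}

For $\cZ=\V(\fa)$, the next lemma is \cite[Corollary 4.2]{DFT2}.

\begin{lemma}\label{rep}
Suppose that $R$ is $\fa$-adically complete for some $\fa\in F(\cZ)$, and let $M$ be a cofinite module. Then $Y=\LL^{\fa}(M)$ belongs to $\cD^b_f(R)$, and $M\simeq\RG_{\cZ}(Y)$.
\end{lemma}

\begin{proof}
The first claim is Remark \ref{facts} (iv). The cone $U$ of the canonical morphism $M\to Y$ satisfies $K(\fa)\otimes_RU\simeq0$. For $\fb\in F(\cZ)$, the complex $K(\fb)\otimes_RU$ lies in $\cD^b_f(R)$ and becomes exact after tensoring with $K(\fa)$. As $\fa$ lies in the Jacobson radical, $K(\fb)\otimes_RU\simeq0$ by Nakayama's lemma. Thus $\RG_{\fb}(U)\simeq0$ for all $\fb\in F(\cZ)$, and so $M\simeq\RG_{\cZ}(M)\simeq\RG_{\cZ}(Y)$.
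\end{proof}

Bahmanpour \cite[Corollary 4.4]{Ba1} proved that all primes of a complete local ring are pure if Theorem \ref{B} (a) holds. We need a version which starts from a single complex. For the last step of its proof, compare \cite{DY}.

\begin{lemma}\label{pure}
Suppose that $R$ is $\fa$-adically complete for some $\fa\in F(\cZ)$. Let $Y\in\cD^b_f(R)$ be such that the modules $H^i_{\cZ}(Y)$ are all cofinite and almost all zero. Then every minimal element $\fq$ of $\Supp_R(Y)$ is pure. Moreover, if $H^j(Y)_{\fq}\neq0$ and $c=\cd(\cZ,R/\fq)$, then
$$\cZ\cap\V(\fq)\subseteq\Supp_R\big(H^{j+c}_{\cZ}(Y)\big).$$
\end{lemma}

\begin{proof}
Put $Y_i=\LL^{\fa}(H^i_{\cZ}(Y))$. The ideal $\prod_n\ann_RH^n(Y)$ kills $H^i_{\cZ}(Y)$, so $\Supp_R(Y_i)\subseteq\Supp_R(Y)$. Since $\LL^{\fa}\RG_{\fa}\simeq\LL^{\fa}$ by \cite{AJL} and $\RG_{\fa}\RG_{\cZ}\simeq\RG_{\fa}$, we have $\LL^{\fa}\RG_{\cZ}(Y)\simeq Y$. Hence $Y$ is a finite iterated extension of the complexes $Y_i[-i]$, and so $H^{j-i}(Y_i)_{\fq}\neq0$ for some $i$.

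Set $W=Y_i$, $H=H^i_{\cZ}(Y)$ and $t=i-j$. Then $\fq$ is minimal in $\Supp_R(W)$, $H^{-t}(W)_{\fq}\neq0$, and $\RG_{\cZ}(W)\simeq H$ by Lemma \ref{rep}. The set $\cZ\cap\V(\fq)$ is not empty, since $\cZ$ contains all maximal ideals. By Remark \ref{facts} (ii), it suffices to show that this set lies in $\Supp_R(H)$ and that
$$\cd(\cZ,R/\fq)\leq t\leq\Ht(\cZ_{R/\fq}).$$

Let $\fp\in\cZ\cap\V(\fq)$. We have $\RHom_R(R/\fp,W)\simeq\RHom_R(R/\fp,H)$, and $\depth W_{\fp}$ is finite. Therefore $H_{\fp}\neq0$ and $\depth W_{\fp}\geq0$. Bass' inequality now gives
$$0\leq\depth W_{\fp}\leq\depth W_{\fq}+\Ht(\fp/\fq)\leq-t+\Ht(\fp/\fq).$$

To prove $\cd(\cZ,R/\fq)\leq t$, we localize at a maximal ideal containing $\fq$. Let $e=\cd(\cZ,R/\fq)$, and let $D$ be the Matlis dual of $\RG_{\cZ}(R/\fq)$. The lowest cohomology module of $D$ is $L=H^{-e}(D)$, and $\fq L=0$. The complex $\RHom_R(W,D)$ is the Matlis dual of $W\Lt_R\RG_{\cZ}(R/\fq)\simeq H\Lt_RR/\fq$, so it has no cohomology in negative degrees. Take $\fp\in\Ass_R(L)$, and let $s$ be the largest integer with $H^s(W)_{\fp}\neq0$. Then $s\geq-t$, because $\fq\subseteq\fp$. Also
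$$H^{-s-e}\big(\RHom_R(W,D)\big)_{\fp}\cong\Hom_{R_{\fp}}\big(H^s(W)_{\fp},L_{\fp}\big)\neq0.$$
Hence $e\leq-s\leq t$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Cofiniteness of a module cannot be checked locally, and this is the main difficulty in Theorem \ref{A}. We use two tools to deal with it. Lemma \ref{Phi} converts finite generation into a vanishing condition, and Lemma \ref{spread} extends components of $\widehat{R_{\fp}}$ along an open part of $\V(\fp)$. The first rests on the classical fact that $\Hom_R(M,-)$ commutes with direct sums only if $M$ is finitely generated; see \cite{Re}.

\begin{lemma}\label{Phi}
There is an exact $R$-linear functor $\Phi:\cM(R)\to\cM(R)$ such that $\Phi(M)=0$ if and only if $M$ is finitely generated. For finitely generated $N$, the module $\Ext^i_R(N,M)$ is finitely generated if and only if $\Ext^i_R(N,\Phi(M))=0$.
\end{lemma}

\begin{proof}
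Let $E$ be an injective cogenerator. The direct sum $E^{(\mathbb{N})}$ is injective, so
$$\Psi(M)=\Hom_R\big(M,E^{(\mathbb{N})}\big)\big/\Hom_R(M,E)^{(\mathbb{N})}$$
is the quotient of an exact functor by an exact subfunctor, and is therefore exact. It vanishes on finitely generated modules. If $M$ is not finitely generated, choose submodules $M_1\subsetneq M_2\subsetneq\cdots$ with union $M'$, and nonzero maps $M'/M_n\to E$. Together these define a map $M'\to E^{(\mathbb{N})}$. Any extension of it to $M$ has all its components nonzero, so $\Psi(M)\neq0$. Thus we may take $\Phi(M)=\Hom_R(\Psi(M),E)$. Finally, a resolution of $N$ by finitely generated free modules shows that $\Phi(\Ext^i_R(N,M))\cong\Ext^i_R(N,\Phi(M))$.
\end{proof}

\begin{lemma}\label{glue}
Let $\fp\in\cZ$, and let $\fb$ and $\fc$ be ideals such that
$$\fb\fc=0,\qquad\cd\big(\cZ,(R/\fb)_{\fp}\big)\leq1,\qquad\dim(\cZ_{R/\fc})\leq1.$$
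If $M\in\cE(R)$ is $P$-Ext-finite for every prime $P\supsetneq\fp$, then $M$ is $\fp$-Ext-finite.
\end{lemma}

\begin{proof}
The module $(0:_M\fc)$ is the kernel of a map $M\to M^n$. The long exact sequence shows that it lies in $\cE(R)$, so it is cofinite by Lemma \ref{dim1}. Replacing $M$ by $M/(0:_M\fc)$, we may therefore assume that $\fb M=0$.

Put $V=\Phi(M)$. Then $\Ext^i_R(R/\fa,V)=0$ for $i=0,1$ and all $\fa\in F(\cZ)$, so $H^0_{\cZ}(V)=H^1_{\cZ}(V)=0$. Since $\fb V=0$, we also have $H^i_{\cZ}(V)_{\fp}=0$ for $i\geq2$. Hence $\RG_{\cZ}(V)_{\fp}\simeq0$, and $\Ext^i_R(R/\fp,V)_{\fp}=0$ for all $i$.

For $y\notin\fp$, the module $R/(\fp+Ry)$ is filtered by modules $R/P$ with $P\supsetneq\fp$, so $\Ext^i_R(R/(\fp+Ry),V)=0$ for all $i$. Thus every such $y$ acts bijectively on $\Ext^i_R(R/\fp,V)$. This module is then equal to its localization at $\fp$, which is zero. Lemma \ref{Phi} completes the proof.
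\end{proof}

\begin{lemma}\label{trunc}
If every module in $\cE(R)$ is cofinite, then assertions \textup{(ii)}, \textup{(iii)} and \textup{(iv)} of Theorem \ref{A} hold.
\end{lemma}

\begin{proof}
Let $X$ be a cofinite complex with lowest cohomology module $H^n(X)$. The truncation triangle gives injections $\Ext^j_R(R/\fa,H^n(X))\to\Ext^{n+j}_R(R/\fa,X)$ for $j=0,1$. So $H^n(X)$ lies in $\cE(R)$ and is cofinite. Then $\tau_{>n}X$ is cofinite, and we continue by induction. The other direction of (ii) is \cite[Lemma 2.3 (ii)]{DFT1}. For (iii), apply (ii) to $\RG_{\cZ}(X)$. For (iv), apply it to the cone of a map between cofinite modules.
\end{proof}

\begin{lemma}\label{local}
If $R$ is tame, then the following assertions hold:
\begin{enumerate}
\item[(i)] If $M\in\cE(R)$ or $M=H^i_{\cZ}(R)$, then $M_{\fp}$ is cofinite over $R_{\fp}$ for every prime $\fp$.
\item[(ii)] If $\cd(\cZ,R_{\fp})\geq2$, then $\dim(R/\fp)\leq1$.
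\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\fp\in\cZ$. Let $\fm\supseteq\fp$ be a maximal ideal, and $C=\widehat{R_{\fm}}$.

(i): Let $\fb$ be the intersection of the minimal primes $\fq$ of $C$ with $\cd(\cZ,C/\fq)\leq1$, and $\fc$ the intersection of the others. After replacing these ideals by powers, we have $\fb\fc=0$, $\cd(\cZ,C/\fb)\leq1$ and $\dim(\cZ_{C/\fc})\leq1$. By Lemma \ref{glue} and noetherian induction, every module in $\cE(C)$ is $P$-Ext-finite for all $P\in\cZ_C$, and so is cofinite. By Lemma \ref{trunc}, the modules $H^i_{\cZ}(C)$ are cofinite too. In either case $M\otimes_RC$ is cofinite. Now descend to $R_{\fm}$ and localize.

(ii): Let $P$ be a minimal prime of $\fp C$. As $R_{\fp}\to C_P$ is faithfully flat, $\cd(\cZ,C_P)\geq2$. Hence $\cd(\cZ,C/\fq)\geq2$ for some minimal prime $\fq\subseteq P$, and \eqref{dich} gives $\dim(C/P)\leq1$. Thus $\dim(R/\fp)_{\fm}=\dim(C/\fp C)\leq1$ for every $\fm$.
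\end{proof}

The next proof is a Newton iteration in which only finitely many denominators occur, as in Eisenstein's theorem on algebraic power series. No excellence hypothesis is needed.

\begin{lemma}\label{spread}
Let $\fp$ be a prime of $R$, $J$ an ideal of $T=\widehat{R_{\fp}}$, and $B=\Gamma_J(T)$. Then there are an element $y\notin\fp$ and an ideal $\fb$ of the $\fp$-adic completion $S$ of $R_y$ such that $\fb T=B$.
\end{lemma}

\begin{proof}
Write $\fn=\fp T$. Choose a row $u\in T^r$ whose entries generate $B$, and an $r\times s$ matrix $\varphi$ whose columns generate the relations among these entries. Since $\Hom_T(B,T/B)=0$, right multiplication by $\varphi$ is an injection $(T/B)^r\to(T/B)^s$. By the Artin--Rees lemma, there is $k\geq0$ such that, for $\varphi'=\varphi$, all $\delta\in T^r$ and all $j\geq0$,
\begin{equation}\label{AR}
\delta\varphi'\in(B+\fn^{j+k})T^s\ \Longrightarrow\ \delta\in(B+\fn^j)T^r.
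\end{equation}
The same holds for every $\varphi'\equiv\varphi\pmod{\fn^{k+1}}$. Indeed, by induction on $j$ we have $\delta\in(B+\fn^{j-1})T^r$, and then $\delta\varphi\equiv\delta\varphi'$ modulo $B+\fn^{j+k}$.

For pairs $x'=(u',\varphi')$ and $\varepsilon=(\delta,\psi)$ of the same shape as $x=(u,\varphi)$, put $\theta(x')=u'\varphi'$ and $L_{x'}(\varepsilon)=\delta\varphi'+u'\psi$. Then $\theta(x)=0$, $\im L_x=T^r\varphi+BT^s$, and
\begin{equation}\label{taylor}
\theta(x'-\varepsilon)=\theta(x')-L_{x'}(\varepsilon)+\theta(\varepsilon).
\end{equation}
We claim that, for $x'\equiv x\pmod{\fn^{k+1}}$ and $n\geq k$,
\begin{equation}\label{unob}
\theta(x')\in\fn^nT^s\ \Longrightarrow\ \theta(x')\in\im L_x+\fn^{n+1}T^s.
\end{equation}
In fact, \eqref{AR} gives $u'=\beta+\delta$ with $\beta\in BT^r$ and $\delta\in\fn^{n-k}T^r$, and then $\theta(x')=(\beta\varphi'+\delta\varphi)+\delta(\varphi'-\varphi)$.

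Let $G$ be the graded submodule of $\gr_{\fp}(R)^s$ whose part of degree $n$ consists of the classes of those $z\in\fp^nR^s$ that map into $\im L_x+\fn^{n+1}T^s$. It is generated by the classes of finitely many elements $z_j\in\fp^{d_j}R^s$. Choose $d\geq0$ with $d\geq d_j$ for all $j$. By Artin--Rees, choose $\ell>\max\{k,d\}$ with $B\cap\fn^{\ell}\subseteq\fn B$. Put $N=\ell+d$. Since $T/\fn^N=R_{\fp}/\fp^NR_{\fp}$, there are pairs $x_N$ and $w_j$ with entries in $R_{\fp}$ such that $x_N\equiv x\pmod{\fn^N}$ and
$$\theta(x_N)\equiv0\pmod{\fp^N},\qquad L_{x_N}(w_j)\equiv z_j\pmod{\fp^{d_j+1}}.$$
Choose $y\notin\fp$ so that these finitely many pairs are defined, and these finitely many congruences hold, over $R_y$.

We construct pairs $x_n$ over $R_y$, for $n\geq N$, such that $x_n\equiv x_N\pmod{\fp^{\ell}}$ and $\theta(x_n)\equiv0\pmod{\fp^n}$. Given $x_n$, the class of $\theta(x_n)$ in degree $n$ lies in $G_y$ by \eqref{unob}. Thus $\theta(x_n)\equiv\sum_ja_jz_j\pmod{\fp^{n+1}}$ with $a_j\in\fp^{n-d_j}R_y$. Let $\varepsilon=\sum_ja_jw_j$; its entries lie in $\fp^{n-d}R_y\subseteq\fp^{\ell}R_y$. As $\ell>d$, we have $L_{x_n}(w_j)\equiv z_j\pmod{\fp^{d_j+1}}$, so $L_{x_n}(\varepsilon)\equiv\theta(x_n)\pmod{\fp^{n+1}}$. As $2(n-d)\geq n+1$, we also have $\theta(\varepsilon)\equiv0\pmod{\fp^{n+1}}$. By \eqref{taylor}, we may take $x_{n+1}=x_n-\varepsilon$.

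The pairs $x_n$ converge to a pair $(u',\varphi')$ over $S$ with $u'\varphi'=0$, whose image over $T$ is congruent to $x$ modulo $\fn^{\ell}$. By \eqref{AR} and Krull's intersection theorem, the entries of $u'$ map into $B$. Their images agree with the entries of $u$ modulo $B\cap\fn^{\ell}\subseteq\fn B$, so they generate $B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Suppose first that $H^i_{\cZ}(R)$ is cofinite for all $i$, and of dimension at most one for $i\geq2$. The same then holds over $C=\widehat{R_{\fm}}$ for each maximal ideal $\fm\in\cZ$. Lemma \ref{pure}, with $Y=C$ and $j=0$, gives \eqref{dich}.

Now let $R$ be tame. By Lemmas \ref{trunc} and \ref{local} (ii), only (i) remains to be proved. Let $M\in\cE(R)$ and $\fp\in\cZ$. We show that $N^i=\Ext^i_R(R/\fp,M)$ is finitely generated for all $i$. By noetherian induction, we may assume that $M$ is $P$-Ext-finite for all $P\supsetneq\fp$. If $\cd(\cZ,R_{\fp})\leq1$, then Lemma \ref{glue} applies with $\fb=0$ and $\fc=R$. Otherwise $\dim(R/\fp)\leq1$ by Lemma \ref{local} (ii).

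By Lemma \ref{local} (i), the localizations of $N^i$ at primes are finitely generated. We may therefore assume that $\V(\fp)$ is infinite. Then $\dim(R/\fp)=1$, and for each $y\notin\fp$ the set $\V(\fp+Ry)$ is finite and the ring $(R/\fp)_y$ is not a field. Hence it suffices to show that the $N^i$ become finitely generated after one element outside $\fp$ is inverted.

\emph{Step 1: separating the components.} Let $T=\widehat{R_{\fp}}$. By Lemma \ref{local}, the modules $H^i_{\cZ}(T)$ are cofinite, and for $i\geq2$ they are supported at the maximal ideal. Let $J$ be the intersection of the minimal primes $\fq$ of $T$ with $\cd(\cZ,T/\fq)\geq2$. By Lemma \ref{pure}, $\cZ_T\cap\V(J)\subseteq\{\fp T\}$. Put $B=\Gamma_J(T)$. No associated prime of $T/B$ contains $J$, so $\cd(\cZ,T/B)\leq1$ by Remark \ref{facts} (ii).

Take $y$, $S$ and $\fb$ as in Lemma \ref{spread}, and put $\fc=\ann_S(\fb)$. Then $\fc T=\ann_T(B)$ contains a power of $J$. Since $T$ is the completion of $S_{\fp S}$, it follows that
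\begin{equation}\label{sep}
\cd\big(\cZ,(S/\fb)_{\fp S}\big)\leq1,\ \text{ and no prime in $\cZ_S\cap\V(\fc)$ is strictly contained in $\fp S$.}
\end{equation}
The maximal ideals of $S$ correspond to the maximal ideals of $R$ that contain $\fp$ but not $y$, and the completed local rings are the same. Hence $S$ is tame, and so is $A=S/\fc$.

\emph{Step 2: bounding the dimension.} The set $\Sigma=\bigcup_k\Ass_A(A/\fp^kA)$ is finite by \cite{Br}. We claim that $\dim(\cZ_{A_{\fn}})\leq1$ for every maximal ideal $\fn$ of $A$ outside $\Sigma$. Let $C=\widehat{A_{\fn}}$, and suppose that $\dim(\cZ_{C/\fq})\geq2$ for a minimal prime $\fq$ of $C$.

Write $\fq=(0:_Cz)$, and choose $k$ with $z\notin\fp^kC$. The class of $z$ in $C/\fp^kC$ is killed by $\fq+\fp^kC$, and $C/\fp^kC$ has positive depth because $\fn\notin\Sigma$. Hence some nonmaximal prime $P$ contains $\fq+\fp C$. Since $\dim(C/\fp C)\leq1$, the prime $P$ is minimal over $\fp C$, lies over $\fp S$, and satisfies $\dim(C/P)=1$. By \eqref{sep}, any prime of $\cZ_C$ inside $P$ contains $\fp C$. So $P$ is a minimal element of $\cZ_C$. Tameness now gives $\Ht(P/\fq)\leq\cd(\cZ,C/\fq)\leq1$, whence $\dim(C/\fq)\leq2$. But then $\dim(\cZ_{C/\fq})\geq2$ forces $\fq\in\cZ_C$ and $\fq\neq P$, contrary to the minimality of $P$.

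\emph{Step 3: conclusion.} Choose $y'\in R\setminus\fp$ lying in all the maximal ideals of $A$ that belong to $\Sigma$. Let $S'$ be the localization of $S_{y'}$ at $1+\fp S_{y'}$. Then $S'$ is flat over $R$, and $S'/\fp S'=(R/\fp)_{yy'}$. The maximal ideals of $S'$ come from maximal ideals of $S$ not containing $y'$. By Step 2, $\dim(\cZ_{S'/\fc S'})\leq1$.

The module $M\otimes_RS'$ lies in $\cE(S')$. It is $P$-Ext-finite for every prime $P\supsetneq\fp S'$, because the contraction of $P$ to $R$ strictly contains $\fp$. By \eqref{sep} and Lemma \ref{glue}, it is $\fp S'$-Ext-finite. Thus $(N^i)_{yy'}\cong N^i\otimes_RS'$ is finitely generated over $(R/\fp)_{yy'}$, as required.
\end{proof}

\begin{remark}
The case $\dim(\Supp_R(X))\leq2$ of \cite[Theorem 1.6]{DFT1} is covered as well. Indeed, $H^i_{\cZ}(X)\cong H^i_{\cZ}(\tau_{\leq i}X)$, and $\tau_{\leq i}X$ comes from $\cD^b_f(R/\fb)$ for an ideal $\fb$ with $\V(\fb)\subseteq\Supp_R(X)$. So it is enough that these rings $R/\fb$ be tame.
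\end{remark}

\section{Proof of Theorem \ref{B}}

After Theorem \ref{A}, what remains is the necessity of tameness. This is known from \cite{Ba3}. We include a short proof, since Lemma \ref{hyp} is needed again in the next section. The idea of placing Hartshorne's hypersurface inside an arbitrary complete local domain is taken from \cite[Proposition 3.4]{Ba2}.

\begin{lemma}\label{hyp}
Let $(R,\fm)$ be local, $\fa$ a proper ideal, and $C$ a domain which is a quotient of $\widehat{R}$. Suppose that $c=\Ht(\fa C)\geq2$ and $e=\dim(C/\fa C)\geq2$. Then there are $f\in R$ with nonzero image in $C$ and a minimal prime $Q$ of $fC$ such that $D=C/Q$ satisfies
$$\dim(D/\fa D)=e,\qquad\Ht(\fa D)=c-1,\qquad\cd(\fa,D)\geq c.$$
\end{lemma}

\begin{proof}
Let $d=\dim(C)=c+e$. By prime avoidance, choose $x_1,x_2\in\fa$ and then $u_1,u_2\in\fm$ such that all four elements form part of a system of parameters of $C$, and $u_1,u_2$ form part of a system of parameters of $C/\fa C$. Put $f=x_1u_1+x_2u_2$. Choose a prime $P\supseteq\fa C$ with $\dim(C/P)=e$, and a minimal prime $Q\subseteq P$ of $fC$. Then $\dim(D)\geq d-1$ and $\dim(D/\fa D)=e$.

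Suppose that $u_1,u_2$ form part of a system of parameters of $D$. Then they form a regular sequence on the normalization $D'$, which is a local domain finite over $D$. The equation $f=0$ gives $x_1,x_2\in(u_1,u_2)D'$. Hence
$$d-3\leq\dim D/(u_1,u_2)D=\dim D/(x_1,x_2,u_1,u_2)D\leq d-4,$$
which is absurd. Therefore $\dim(D)-1\leq\dim D/(u_1,u_2)D\leq d-2$. It follows that $\dim(D)=d-1$, so $f\neq0$ in $C$ and $\Ht(\fa D)=c-1$. It also follows that $D/(u_1,u_2)D$ has a quotient domain $D_1$ of dimension $d-2$. Since $\dim(D_1/\fa D_1)\leq e-2$, we obtain $\cd(\fa,D)\geq\cd(\fa,D_1)\geq\Ht(\fa D_1)\geq c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Theorem \ref{A} gives (c) $\Rightarrow$ (d) and the final assertion. The implications (d) $\Rightarrow$ (a) $\Rightarrow$ (b) follow from Remark \ref{facts}.

(b) $\Rightarrow$ (c): We may assume that $R$ is local and satisfies (a). Suppose that $R$ is not tame. As (a) passes to quotient rings, we may also assume that all proper quotients of $R$ are tame. Some minimal prime $\fq$ of $\widehat{R}$ violates \eqref{dich}, and $\fq$ is pure by Lemma \ref{pure}. So Lemma \ref{hyp} applies to $C=\widehat{R}/\fq$. It yields a nonzero $f\in R$ and a prime of $\widehat{R}/f\widehat{R}$ that violates \eqref{dich}. By Remark \ref{facts} (v), this contradicts the tameness of $R/fR$.
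\end{proof}

\section{Proof of Theorem \ref{C}}

In the absence of obstructions, each cofinite module is defined, after completion, over a tame quotient ring. This is the content of Lemma \ref{suff}. For the converse, Lemma \ref{exist} builds a large cofinite module from a dualizing complex.

\begin{lemma}\label{suff}
Let $\fa\in F(\cZ)$, and suppose that no prime of $S=\widehat{R}^{\fa}$ is an obstruction. Then the kernel and the cokernel of any map $M\to N$ of cofinite $R$-modules are $\fa$-Ext-finite.
\end{lemma}

\begin{proof}
By Lemma \ref{rep}, $(M\oplus N)\otimes_RS\simeq\RG_{\cZ}(Y)$ for some $Y\in\cD^b_f(S)$. This module is killed by $J=\prod_n\ann_SH^n(Y)$. By Lemma \ref{pure}, the minimal primes of $J$ are pure. As none of them is an obstruction, $S/J$ is tame by Remark \ref{facts} (v). Let $L$ be the kernel or the cokernel. By Theorem \ref{A}, $L\otimes_RS$ is cofinite over $S/J$, and hence over $S$. Therefore
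$$\Ext^i_R(R/\fa,L)\cong\Ext^i_R(R/\fa,L)\otimes_RS\cong\Ext^i_S(S/\fa S,L\otimes_RS)$$
is finitely generated over $S/\fa S=R/\fa$.
\end{proof}

\begin{lemma}\label{exist}
Let $R$ be a domain with a dualizing complex, and $\fa$ an ideal with $\cd(\fa,R)=\Ht(\fa)=c$ and $\dim(R)=c+2$. Then there is $Y\in\cD^b_f(R)$ with $\Supp_R(Y)=\Spec(R)$ and $H^i_{\fa}(Y)=0$ for all $i\neq c$.
\end{lemma}

\begin{proof}
Choose a dualizing complex $D$ with $D^j=\bigoplus_{\Ht\fp=j}E_R(R/\fp)$. The canonical module $\omega=H^0(D)$ has full support and satisfies Serre's condition $(S_2)$. Put $Y=\RHom_R(\omega,D)$, which also has full support. We have $\RG_{\fa}(Y)\simeq\RHom_R(\omega,\Gamma_{\fa}(D))$, and $\Gamma_{\fa}(D^j)=0$ for $j<c$. So $H^i_{\fa}(Y)=0$ for $i<c$.

Let $k>0$ and $\fp\in\Supp_R(H^k(Y))$. Local duality gives $\depth\omega_{\fp}\leq\Ht(\fp)-k$, and then $(S_2)$ gives $\Ht(\fp)\geq k+2$. Thus $\dim H^k(Y)\leq c-k$. It follows that $\cd(\fa,H^k(Y))\leq c-k$ for all $k>0$, and the same holds for $k=0$ by hypothesis. As $H^k(Y)=0$ for $k<0$, we conclude that $H^i_{\fa}(Y)=0$ for $i>c$.
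\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
A ring containing an obstruction has dimension at least four, and $\dim(\widehat{R}^{\fa})\leq\dim(R)$ for every $\fa$. Hence Lemma \ref{suff} proves (i). It also proves the first half of (ii).

For the converse, suppose that $S=\widehat{R}^{\fa}$ has a dualizing complex, that the category is abelian, and that obstructions exist. Let $\fq$ be maximal among them. The $\fa$-torsion modules over $R$ and over $S$ are the same, and so are the cofinite ones. Abelianness passes to quotient rings by Remark \ref{facts} (iv). We may thus replace $R$ by $S/\fq$. Now $R$ is a catenary domain with a dualizing complex, $\fa$ lies in its Jacobson radical, and $0$ is the only obstruction. Let $c=\cd(\fa,R)\geq2$. All minimal primes of $\fa$ have height $c$.

We claim that $\dim(R)=c+2$. If not, there is a maximal ideal $\fm$ of height at least $c+3$. Take $x\in\fm$ outside the minimal primes of $\fa$, and a minimal prime $Q\subseteq\fm$ of $xR$. Every prime containing $\fa+Q$ has height at least $c+1$, so
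$$c\leq\Ht\big((\fa+Q)/Q\big)\leq\cd(\fa,R/Q)\leq c.$$
A minimal prime $P\subseteq\fm$ of $\fa+Q$ then has height $c+1$, and so $\dim(R/P)\geq2$. Thus $Q$ is a nonzero obstruction. This contradiction proves the claim.

Take $Y$ as in Lemma \ref{exist}. Then $M=H^c_{\fa}(Y)$ is cofinite, being a shift of $\RG_{\fa}(Y)$. For $f\in R$, the only possibly nonzero local cohomology modules of $K(f)\otimes_RY$ are $(0:_Mf)$ and $M/fM$, and these are cofinite by assumption. Fix a maximal ideal $\fm$ of height $c+2$. Applying Lemma \ref{pure} to $K(f)\otimes_RY\otimes_R\widehat{R_{\fm}}$, we see that every minimal prime of $f\widehat{R_{\fm}}$ is pure.

Let $C$ be a quotient domain of $\widehat{R_{\fm}}$ of dimension $c+2$. We have $\Ht(\fa C)\leq\cd(\fa,C)\leq c$ and $\dim(C/\fa C)\leq2$, so equality holds in both. After clearing a denominator, Lemma \ref{hyp} provides a nonzero $f\in R$ and a prime of $\widehat{R_{\fm}}$ that contains $f$, has dimension $c+1$, and is not pure. Since $\dim(\widehat{R_{\fm}}/f\widehat{R_{\fm}})=c+1$, this prime is minimal over $f$, a contradiction.
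\end{proof}

\begin{example}\label{ex1}
Let $k$ be a field, $R=k[[x,y,z]]$ and $\fa=(xy,xz)$. By Theorem \ref{C} (i), the $\fa$-cofinite modules form an abelian category. On the other hand, $\Ht(\fa)=1$ and $\cd(\fa,R)=2$, so by Lemma \ref{pure} some $H^i_{\fa}(R)$ is not $\fa$-cofinite. This answers Bahmanpour's question, recorded as \cite[Question 1.1]{TW}, in the negative.
\end{example}

\section{Proof of Theorem \ref{D}}

The plan is to pass to a henselization, in which all primes are pure, and to use the perverse coherent $t$-structure there. We recall the existence theorem, due to Deligne, Bezrukavnikov, Gabber and Kashiwara.

\begin{lemma}[{\cite[Theorem 3.10]{ArB}}]\label{perv}
Let $S$ be a ring with a dualizing complex, and let $h:\Spec(S)\to\mathbb{Z}$ satisfy $h(Q')\leq h(Q)\leq h(Q')+\Ht(Q'/Q)$ whenever $Q\subseteq Q'$. Then there is a $t$-structure on $\cD^b_f(S)$ with
\begin{align*}
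{}^h\cD^{\leq0}&=\{Y\mid H^j(Y)_Q=0\text{ for all $Q$ and all }j>-h(Q)\},\\
{}^h\cD^{\geq0}&=\{Y\mid\depth Y_Q\geq-h(Q)\text{ for all }Q\}.
\end{align*}
\end{lemma}

Let $S$ be the henselization of $R$ along an ideal $\fa$. It is a noetherian filtered colimit of \'etale $R$-algebras, $\fa S$ lies in its Jacobson radical, and $S/\fa^nS=R/\fa^n$ for all $n$. It has a dualizing complex if $R$ has one. For these facts, see the chapters \emph{More on Algebra} and \emph{Dualizing Complexes} of \cite{St}.

\begin{lemma}\label{hens}
Suppose that $R$ is excellent and satisfies Theorem \ref{D} \textup{(c)}. Then every prime $Q$ of the henselization $S$ of $R$ along an ideal $\fa\in F(\cZ)$ is pure.
\end{lemma}

\begin{proof}
Let $\fp$ be the contraction of $Q$, and $A$ the normalization of $R/\fp$. Let $\fn\supseteq\fa A$ be a maximal ideal of $A$, lying over $\fm\subset R$. By excellence, $\widehat{A_{\fn}}$ is a domain. It is a finite extension of $\widehat{R_{\fm}}/\fq$ for a minimal prime $\fq$ of $\fp\widehat{R_{\fm}}$. A finite extension of complete local domains preserves the height of $\cZ$ and does not increase the cohomological dimension. Since $\fq$ is pure, so is the zero ideal of $\widehat{A_{\fn}}$.

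As $R\to S$ is a filtered colimit of \'etale maps, $Q$ is minimal over $\fp S$, and the normalization $D'$ of $D=S/Q$ is a direct factor of $A\otimes_RS$. Every maximal ideal $\fn'$ of $D'$ contains $\fa D'$, and the completion of $D'_{\fn'}$ is one of the rings $\widehat{A_{\fn}}$ above. By faithful flatness and Remark \ref{facts} (ii), all minimal elements of $\cZ_{D'}$ inside $\fn'$ have the same height $c(\fn')=\cd(\cZ,D'_{\fn'})$. In particular, $c(\fn')$ is constant on the closed points of each irreducible component of $\V(\fa D')$. The pair $(D',\fa D')$ is henselian and $D'$ is a domain, so $\V(\fa D')$ is connected. Hence $c(\fn')$ has a single value $c$, and $\cd(\cZ,D')=\Ht(\cZ_{D'})=c$.

Lying over and incomparability give $\Ht(\cZ_D)\geq c$. If $e=\cd(\cZ,D)$, then $H^e_{\cZ}(D')\cong H^e_{\cZ}(D)\otimes_DD'$; here one first localizes $D$, if necessary, to make $e$ finite. This module is nonzero by Gruson's theorem \cite[Theorem 4.1]{Va}, since $D'$ is a faithful finitely generated $D$-module. Thus $\cd(\cZ,D)\leq c\leq\Ht(\cZ_D)$, and $Q$ is pure.
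\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
(b) $\Rightarrow$ (a) is clear. For (a) $\Rightarrow$ (c), apply Lemma \ref{pure} to $Y=\widehat{R_{\fm}}/\fp\widehat{R_{\fm}}$.

(c) $\Rightarrow$ (b): Fix $\fa\in F(\cZ)$, and let $S$ be the henselization along $\fa$. By Lemma \ref{hens}, we may put $h(Q)=\cd(\cZ,S/Q)=\Ht(\cZ_{S/Q})$. The first description of $h$ gives the first inequality in Lemma \ref{perv}. The second description gives the second inequality, as $S$ is catenary.

If $Y\in{}^h\cD^{\leq0}$, then $\cd(\cZ,H^j(Y))\leq-j$ for all $j$, so $H^i_{\cZ}(Y)=0$ for $i>0$. If $Y\in{}^h\cD^{\geq0}$, then $\depth Y_Q\geq0$ for all $Q\in\cZ_S$, and the minimal injective resolution shows that $H^i_{\cZ}(Y)=0$ for $i<0$. Thus $\RG_{\cZ}$ is $t$-exact from this $t$-structure to the standard one. Consequently, for every $Y\in\cD^b_f(S)$, the module $H^i_{\cZ}(Y)\simeq\RG_{\cZ}({}^hH^i(Y))$ is cofinite. Taking $Y=\tau_{\leq i}X\otimes_RS$, we find that $H^i_{\cZ}(X)\otimes_RS$ is cofinite over $S$. Since $S/\fa S=R/\fa$, the module $H^i_{\cZ}(X)$ is $\fa$-Ext-finite.
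\end{proof}

\begin{example}\label{ex2}
Let $k$ be a countable field, $R=k[x,y,u,v]$ and $\cZ=\{\fp\mid\dim(R/\fp)\leq2\}$. In a polynomial ring over $k$, the minimal injective resolution shows that the local cohomology of the ring with support in the primes of height at least $c$ is concentrated in degree $c$. By Noether normalization, the primes in Theorem \ref{D} (c) are therefore pure, with both invariants equal to $\max\{\dim(R/\fp)-2,0\}$. So all finitely generated $R$-modules have cofinite local cohomology. We show that $\cM(R,\cZ)_{cof}$ is nevertheless not abelian; in particular, $R$ is not tame.

List the primes of height two as $\fp_0=(u,v),\fp_1,\fp_2,\dots$. Put $f_0=xu+yv$. For $n\geq1$, choose $g_n\in(\fp_0\cdots\fp_{n-1})^{n+2}$ such that $f_n=f_{n-1}+g_n\notin\fp_n$. Each ideal in $F(\cZ)$ contains almost all $g_n$. Hence $f_0+\sum_ng_n$ defines an endomorphism of the cofinite module $H^2_{\cZ}(R)$. After tensoring with $C=k[[x,y,u,v]]$, it becomes multiplication by $f=\lim f_n$, with kernel $H^1_{\cZ}(C/fC)$ and cokernel $H^2_{\cZ}(C/fC)$.

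The element $f$ is prime, since its initial form is $xu+yv$. It lies in $\fp_0C$, so $\Ht(\cZ_{C/fC})\leq1$. For $n\geq1$ it lies in no prime lying over $\fp_n$, because $f\equiv f_n\pmod{\fp_nC}$. Thus a minimal prime $P$ of $(x,y,f)C$ has height three and, as it does not contain $\fp_0$, is a minimal element of $\cZ_C\cap\V(f)$. This gives $\cd(\cZ,C/fC)\geq2$, so $fC$ is not pure. By Lemma \ref{pure}, the kernel and the cokernel of our endomorphism are not both cofinite.
\end{example}

Our exact criterion for abelianness requires $\cZ$ to be closed and $\widehat{R}^{\fa}$ to have a dualizing complex. Outside this setting we have only the sufficient conditions of Theorem \ref{A} and Lemma \ref{suff}. In particular, we leave the following open.

\begin{question}
For which sets $\cZ$ that are not closed, over rings of dimension at least four, is $\cM(R,\cZ)_{cof}$ abelian?
\end{question}

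\end{document}
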